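\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title{Formality of equivariant little disks and free actions on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\T}{\mathcal T_G}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sph}{\mathbf S}

\begin{document}
\begin{abstract}
We consider the operad of little disks in a faithful orthogonal representation $V$ of a finite group $G$, together with all its fixed point spaces and the maps between them. We prove that this genuine equivariant operad is formal over $\C$ if and only if $G$ acts freely on the unit sphere of $V$.
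\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
The operad of little $n$-disks is formal. This was proved by Tamarkin \cite{T} for $n=2$, by means of a Drinfeld associator, and by Kontsevich \cite{K} and Lambrechts--Voli\'c \cite{LV} in general. Several relative versions are understood. The inclusion of little $m$-disks into little $n$-disks is formal for $n-m\geqslant2$ and is not formal for $n-m=1$ (\cite{LV,TW,FW}). Similarly, the Swiss-cheese operad is not formal (\cite{Li}), while its analogues of higher codimension are (\cite{I}). Formality relative to the action of $O(n)$, in the Borel sense, is studied in \cite{BCH}.

Let $V$ be a Euclidean space and $G\subset O(V)$ a finite group. The operad $D_V$ of little disks in $V$ governs $V$-fold loop spaces (\cite{GM}). Here the Borel homotopy type is not enough. One has to keep the spaces of $H$-invariant configurations for all subgroups $H$, their compositions, and the restriction maps which forget part of the symmetry. This is the \emph{genuine} structure of $D_V$ (cf.\ \cite{BP}). When $G$ rotates a plane, the cyclotomic associators of Enriquez \cite{E} describe the compositions (\cite{CG}). As far as we know, it has been open for which $V$ the formality theorem holds for the genuine structure. We answer this question over $\C$.

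\begin{thm}\label{main}
The $G$-operad $D_V$ is formal (Definition \ref{formal}) if and only if $G$ acts freely on the unit sphere of $V$.
\end{thm}

Thus the criterion is not a bound on codimensions. For instance, no positive multiple of the regular representation of a non-trivial group gives a formal operad. The theorem is the union of three results:
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item an obstruction attached to a proper non-zero fixed subspace;
\item formality for free complex representations;
\item formality for the antipodal action in odd dimension.
\end{enumerate}

(A). The obstruction comes from writing a sphere as a join. It does not involve cup products.

\begin{thm}[{\bf Theorem \ref{obstruction}}]
If $G$ does not act freely on the unit sphere, then $D_V$ is not formal, even at the level of cochain complexes.
\end{thm}

(B). Logarithmic models of little disks were found by Vaintrob \cite{V} and Dupont--Panzer--Pym \cite{DPP} in dimension $2$, and by Lindstr\"om \cite{Ln} in even dimensions. We use the virtual morphisms of \cite{DPP}, show that such a model has well-behaved fixed points, and apply the principle that purity implies formality (cf.\ \cite{CH}) to the Hodge filtration.

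\begin{thm}[{\bf Theorem \ref{complex}}]
If $G$ acts freely on the unit sphere and preserves a complex structure on $V$, then $D_V$ is formal.
\end{thm}

(C). We carry the weights obtained in (B) across one more real direction. The idea of transporting weights to higher dimensions in this way is due to Boavida de Brito--Horel \cite{BH}.

\begin{thm}[{\bf Theorem \ref{odd}}]
If $G\subset\{\pm1\}$ and $\dim V$ is odd, then $D_V$ is formal.
\end{thm}

A finite orthogonal group of order greater than $2$ acting freely on the sphere preserves a complex structure (\cite[\S7.2]{W}). So does $\{\pm1\}$ in even dimension. Hence (A)--(C) imply Theorem \ref{main}.

The paper is arranged as follows. In \S\ref{disks} we fix the definitions and compare two models of the operad. Results (A), (B) and (C) are proved in \S\ref{join}, \S\ref{log} and \S\ref{antipodal}. Appendix \ref{models} collects the homological algebra.

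\section{The equivariant little disks operad}\label{disks}
This section sets up the genuine structure and the Fulton--MacPherson model. Put $n=\dim V\geqslant1$. Cohomology has complex coefficients, and $\APL$ is Sullivan's commutative differential graded algebra (cdga) of forms over $\C$.

Operads are indexed by finite sets, the empty set included. A map $\pi:S\to T$ with fibres $S_t$ gives a composition $Q(T)\times\prod_tQ(S_t)\to Q(S)$. We call $Q$ \emph{reduced} if $Q(\emptyset)$ is a point. In that case there are forgetful maps $Q(S)\to Q(A)$ for $A\subset S$.

A \emph{$G$-operad} is an operad with an action of $G$. If $H\subset G$ is a subgroup and $S$ a finite $H$-set, then $H$ acts on $Q(S)$ diagonally, through $G$ and through $S$. The fixed point sets are related by the following maps:
\begin{enumerate}
\item the inclusions $Q(S)^H\to Q(S)^{H'}$ for $H'\subset H$, and the bijections $Q(S)^H\to Q(S')^{gHg^{-1}}$ induced by $g\in G$ and a compatible bijection $S\to S'$;
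\item the identity operation in $Q(\mathrm{pt})^H$;
\item for an $H$-map $S\to T$ and orbit representatives $t_i\in T$ with stabilizers $H_i$, the composition
$$Q(T)^H\times\prod\nolimits_iQ(S_{t_i})^{H_i}\to Q(S)^H$$
which inserts $hq_i$ in the input $ht_i$.
\end{enumerate}
For a finite list $c=((H_1,S_1),\dots,(H_m,S_m))$ put $Q(c)=\prod_iQ(S_i)^{H_i}$. Let $\T$ be the category whose objects are these lists. Its morphisms are the transformations $Q(c)\to Q(c')$, natural in the $G$-operad of sets $Q$, obtained from (1)--(3) and projections by composing and forming tuples.

A topological $G$-operad is in particular a functor from $\T$ to spaces. A map of $G$-operads is a \emph{genuine equivalence} if it is a weak equivalence on every $Q(S)^H$.

\begin{defn}\label{formal}
A functor with values in cdga's is \emph{formal} if a zigzag of natural quasi-isomorphisms connects it to its cohomology. A topological $G$-operad $Q$ is \emph{formal} if the functor $c\mapsto\APL(Q(c))$ on $\T^{\mathrm{op}}$ is formal.
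\end{defn}

This property is invariant under genuine equivalences.

Let $K\subset V$ be a $G$-stable compact convex neighbourhood of $0$. Let $D_K(S)$ be the space of families of maps $x\mapsto p_s+r_sx$ ($r_s>0$, $s\in S$) from $K$ to itself with pairwise disjoint images $K_s$. This is a reduced $G$-operad, and $D_V$ is the case of the unit ball. Write $\Conf_S(V)$ for the space of injections $S\to V$. The centre map $D_K(S)^H\to\Conf_S(V)^H$ is a homotopy equivalence.

For a finite set $A$ put $V_A=V^A/V$. Let $\FM_V(S)$ be the space of families of rays $\xi_A\subset V_A$ ($A\subset S$, $|A|\geqslant2$) such that, for $A\subset A'$, the projection of $\xi_{A'}$ to $V_A$ is $0$ or $\xi_A$. It is a point for $|S|\leqslant1$. The composite of $\xi$ and $(\xi^t)_t$ along $\pi$ has $A$-component
\begin{equation}\label{composition}
\begin{cases}
\text{the image of $\xi_{\pi(A)}$ under $V_{\pi(A)}\hookrightarrow V_A$}&\text{if }|\pi(A)|\geqslant2,\\
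\xi^t_A&\text{if }A\subset S_t.
\end{cases}
\end{equation}
This is the Fulton--MacPherson operad (\cite{Ga,LV}). For $|S|\geqslant2$ the space $\FM_V(S)$ is a compact manifold with corners. Its strata are indexed by nested sets. The nested set of $\xi$ contains $S$ and, with any member $N$, the maximal subsets of size at least $2$ on which $\xi_N$ is constant.

Near a fixed point, $H$ acts on a chart $\R^a\times[0,\infty)^b$ linearly on the first factor and by permutations on the second. Hence $\FM_V(S)^H$ is a topological manifold with boundary. Its interior is $\Conf_S(V)^H/(V^H\rtimes\R_{>0})$.

\begin{prop}\label{comparison}
There are genuine equivalences $D_K\leftarrow\tilde D_K\to\FM_V$ of reduced $G$-operads.
\end{prop}

\begin{proof}
For $o\in D_K(S)$ and $s\neq t$, put $C_{st}=\R_{\geqslant0}\cdot(K_t-K_s)$. This is a closed convex cone containing no line. Identify $V_{\{s,t\}}$ with $V$ by $x\mapsto x_s-x_t$. Let $\tilde D_K(S)\subset D_K(S)\times\FM_V(S)$ be the open set where $\xi_{\{s,t\}}\not\subset C_{st}$ for all $s\neq t$. It is a $G$-suboperad, since the cones are unchanged by homotheties and decrease when the $K_s$ do.

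Suppose $|S|\geqslant2$; otherwise all the fixed point spaces are contractible. Let $Z$ be the space of pairs $(o,x)\in D_K(S)^H\times\Conf_S(V)^H$ with $x_s-x_t\notin C_{st}$ for all $s\neq t$. The map $Z\to\tilde D_K(S)^H$ is a weak equivalence: it divides by a contractible group and then adds boundary points to an open set.

Let $p$ be the family of centres of $o$. Since $p_t-p_s$ is a non-zero vector of $C_{st}$, the segment from $(o,x)$ to $(o,p)$ lies in $Z$. So $Z$ deformation retracts onto the graph of the centre map, and both projections are weak equivalences.
\end{proof}

\begin{lem}\label{generation}
Suppose that $n\geqslant2$ and that $G$ acts freely on the unit sphere. Then $\HH^*(\Conf_S(V)^H)$ is generated by the pull-backs of $\HH^{n-1}(V\setminus0)$ along the maps $x\mapsto x_s-x_t$.
\end{lem}

\begin{proof}
Assume that the space is non-empty. If $H\neq1$, then $S$ consists of free orbits and at most one fixed point, which goes to $0$. Forgetting a free orbit $Hs$ is a fibre bundle. Its fibre is the complement in $V$ of the remaining points $x_t$, and of $0$ if $H\neq1$. The reduced cohomology of the fibre is spanned by the classes of the maps $x_s-x_t$ and $x_s-x_{hs}=(1-h)x_s$, because $1-h$ is invertible for $h\neq1$. Apply the Leray--Hirsch theorem inductively.
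\end{proof}

\section{Fixed subspaces and non-formality}\label{join}
Here we prove (A). We write $\Sph(W)$ for the unit sphere of a subspace $W$.

\begin{thm}\label{obstruction}
Suppose that $G$ does not act freely on $\Sph(V)$. Then $c\mapsto\APL(D_V(c))$ is not quasi-isomorphic to its cohomology as a functor to cochain complexes.
\end{thm}

\begin{proof}
Choose $H\subset G$ of prime order with $V_0=V^H\neq0$. The orthogonal complement $W$ of $V_0$ is non-zero, and $H$ acts freely on $V\setminus V_0$.

Let $a$ and $b$ be two points fixed by $H$. Let $Q$ be a $G$-operad and $o\in Q(\emptyset)$. If the inputs of an operation $\kappa$ include the set $H$, let $\kappa^o$ be obtained by inserting $o$ in all inputs $h\neq1$ and renaming the input $1$ as $a$. Consider the square
\begin{equation}\label{square}
\begin{CD}
Q(\{a,b\})^H\times Q(H)^H\times Q(\emptyset)@>>>Q(H\sqcup\{b\})^H\times Q(\emptyset)\\
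@VVV@VVV\\
Q(\{a,b\})^H\times Q(\{a\})@>>>Q(\{a,b\}).
\end{CD}
\end{equation}
The top and left arrows send $(\mu,\nu,o)$ to $(\mu\circ_a\nu,o)$ and $(\mu,\nu^o)$. The right arrow sends $(\kappa,o)$ to $\kappa^o$, and the bottom arrow is $\circ_a$. By associativity, this is a commutative square in $\T$.

By Proposition \ref{comparison} we may take $Q=\FM_V$. By the lemma below, \eqref{square} becomes
$$
\begin{CD}
\Sph(V_0)\times\Sph(W)@>>>Y\\
@VVV@VVV\\
\Sph(V_0)@>>>\Sph(V),
\end{CD}
$$
where $Y$ is a compact manifold and the top arrow is the inclusion of its boundary. The right arrow maps the interior of $Y$ homeomorphically onto $\Sph(V)\setminus\Sph(V_0)$. So the square is a pushout along a cofibration. The total complex of the associated square of cochain complexes is therefore acyclic.

Acyclicity of the total complex is preserved by quasi-isomorphisms of squares. For the square of cohomologies with zero differentials, it would force
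$$\HH^{n-1}(\Sph(V))\to\HH^{n-1}(\Sph(V_0))\oplus\HH^{n-1}(Y)$$
to be injective. But $Y\simeq\Sph(W)$, and both $\Sph(V_0)$ and $\Sph(W)$ have dimension less than $n-1$. The target is zero and the source is not.
\end{proof}

\begin{lem}
We have $\FM_V(\{a,b\})^H=\Sph(V_0)$ and $\FM_V(H)^H=\Sph(W)$. Composition identifies their product with the boundary of $Y=\FM_V(H\sqcup\{b\})^H$. The direction of $x_1-x_b$ identifies the interior of $Y$ with $\Sph(V)\setminus\Sph(V_0)$.
\end{lem}

\begin{proof}
The nested set of a fixed point is $H$-stable. So the translates of a member $N$ are pairwise equal or disjoint. If $b\in N$, they are all equal and $N=H\sqcup\{b\}$. If $N\subset H$, then $N=H$ since $|H|$ is prime. Thus $\FM_V(H)^H$ has no boundary, and the boundary of $Y$ consists of the composites. The interiors are read off from the description in \S\ref{disks}.
\end{proof}

\begin{rem}
Geometrically, \eqref{square} is the decomposition of $\Sph(V)$ as the join of $\Sph(V_0)$ and $\Sph(W)$. The argument works for singular cochains over any field.
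\end{rem}

\section{Free complex representations}\label{log}
Here we prove (B). Throughout the section $V$ is a complex space of dimension $d\geqslant1$ on which $G$ acts complex linearly.

\begin{defn}[cf.\ \cite{DPP}]
A \emph{log variety} consists of a projective complex variety $X$, possibly empty, a divisor $\partial X$, and an algebraic principal $(\C^\times)^r$-bundle $P\to X$. We require $(X,\partial X)$ to be toroidal, that is, \'etale locally a normal toric variety with its boundary. The \emph{interior} is the smooth variety $U=P|_{X\setminus\partial X}$.

Let $\M_X\supset\OO_X^\times$ be the analytic sheaf of those meromorphic functions on $P$ which are homogeneous under the torus, and holomorphic and invertible on $U$. A \emph{morphism} $X\to X'$ is a holomorphic map $f$ with a homomorphism $f^\sharp:f^{-1}\M_{X'}\to\M_X$ which extends the pull-back of units.

We call $X$ \emph{pure} if $\HH^*(U)$ is generated by $\HH^{2d-1}(U)$ and the latter has Hodge type $(d,d)$.
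\end{defn}

The map $f$ may land in $\partial X'$. The category has the obvious finite products, and they preserve purity.

The Kato--Nakayama space $X^{\log}$ (\cite{KN}) consists of the pairs $(x,\varphi)$, where $\varphi:\M_{X,x}\to S^1$ is a homomorphism sending each unit $u$ to $u(x)/|u(x)|$. It is functorial for the morphisms above and commutes with products. It is a compact topological manifold with boundary, with interior $U/\R_{>0}^r$ (\cite[Chapter V]{O}).

\begin{thm}\label{complex}
If $G$ acts freely on $\Sph(V)$, then $D_V$ is formal.
\end{thm}

\begin{proof}
Lemma \ref{operad} below gives a $G$-operad $X(S)$ in log varieties whose Kato--Nakayama space is $\FM_V$. By Lemma \ref{fixed}, the fixed points of the $G$-operad of sets $\mathrm{Hom}(Y,X(-))$ are represented by log varieties $X(S)^H$. By Yoneda's lemma, their products define a functor $c\mapsto X(c)$ on $\T$, and $X(c)^{\log}=\FM_V(c)$ naturally.

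For $|S|\geqslant2$ the interior of $X(S)^H$ is $\Conf_S(V)^H/V^H$. Since $\HH^{2d-1}(V\setminus0)$ has type $(d,d)$, Lemma \ref{generation} shows that every $X(c)$ is pure. We conclude by Propositions \ref{purity} and \ref{comparison}.
\end{proof}

\begin{prop}\label{purity}
The functor $X\mapsto\APL(X^{\log})$ on pure log varieties is formal.
\end{prop}

\begin{proof}
Let $\tau:X^{\log}\to X$ be the projection. Let $\omega^q$ be the locally free sheaf on $X$ of torus-invariant logarithmic $q$-forms on $P$. Thus $\omega^q=\bigwedge^q\omega^1$ and
\begin{equation}\label{forms}
\omega^1=\bigl(\Omega^1_X\oplus(\OO_X\otimes\M_X)\bigr)\big/\bigl(du-u\otimes u\ ;\ u\in\OO_X\cap\M_X\bigr).
\end{equation}
These are the logarithmic forms of an fs log structure with group sheaf $\M_X$. Locally, $X$ is the locus in a toric variety times $\C^r$ where the last $r$ coordinates vanish.

Let $\OO^{\log}$ be the sheaf on $X^{\log}$ obtained from $\tau^{-1}\OO_X$ by adjoining logarithms of the sections of $\M_X$. We use two facts from \cite[\S3]{KN}. The stalk of $\OO^{\log}$ above $x$ is the polynomial ring over $\OO_{X,x}$ in the logarithms of a basis of $\M_{X,x}/\OO_{X,x}^\times$. The sheaf of cdga's $\mathcal E_X=\OO^{\log}\otimes_{\tau^{-1}\OO_X}\tau^{-1}\omega^\bullet$ resolves $\C$.

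We claim that a morphism $f:X\to X'$ induces $(f^{\log})^{-1}\mathcal E_{X'}\to\mathcal E_X$. The construction of $\OO^{\log}$ uses only $\OO_X$ and the inclusion $\OO_X^\times\subset\M_X$. So it suffices to check the relation in \eqref{forms} for a local section $u$ of $\OO_{X'}\cap\M_{X'}$. If $f^*u$ vanishes identically, the relation pulls back to $0=0$. Otherwise $f^*u$ is a unit on a dense open set, as $X$ is normal. There it equals $f^\sharp u$. Hence $f^*u=f^\sharp u$ everywhere, and the relation is preserved.

Let $F^p\mathcal E_X$ be the subcomplex of forms of degree $\geqslant p$. A fibre of $\tau$ is a torus, whose fundamental group acts on the above polynomial ring by translating the variables by $2\pi i$. The operator $g(l)\mapsto g(l+2\pi i)-g(l)$ on polynomials is surjective, with the constants as kernel. So proper base change gives $R\tau_*\OO^{\log}=\OO_X$, and
$$\HH^j(X^{\log},F^p\mathcal E_X)=\HH^j(X,\omega^{\geqslant p}).$$

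Compactify $P$ to a $(\mathbf P^1)^r$-bundle and take a toroidal resolution $\tilde P$ (\cite{Ni}). This is a normal crossing compactification of $U$. Its sheaves of logarithmic forms are the pull-backs of the $\omega^q$, and the derived direct image of $\OO_{\tilde P}$ is $\OO_X$. By the degeneration of the logarithmic Hodge spectral sequence (\cite[\S3.2]{De}),
$$\HH^j(X^{\log},F^p\mathcal E_X)=F^p\HH^j(U).$$

Now let $X$ be pure and $p=kd$. This group is zero for $j<k(2d-1)$ and is all of $\HH^j(U)$ for $j=k(2d-1)$. Lemma \ref{truncation} applies with $\delta=2d-1$,
$$M=R\Gamma(X^{\log},\mathcal E_X)\quad\text{and}\quad M_k=R\Gamma(X^{\log},F^{kd}\mathcal E_X).$$
So $M$ is formal. It is naturally quasi-isomorphic to $\APL(X^{\log})$ by \eqref{sullivan}.
\end{proof}

\begin{lem}\label{operad}
There is a reduced $G$-operad $X(S)$ in log varieties with $X(S)^{\log}=\FM_V(S)$ as $G$-operads. For $|S|\geqslant2$ its interior is $\Conf_S(V)/V$.
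\end{lem}

\begin{proof}
For $|S|\leqslant1$ take the final object. Otherwise, let $X(S)\subset\prod_A\mathbf P(V_A)$ be defined like $\FM_V(S)$, with complex lines $x_A$ in place of rays. Let $P$ be the bundle of non-zero vectors of $x_S$. This is the wonderful model of the diagonal arrangement (\cite{DP,CGK}). It is smooth and projective, and its boundary has normal crossings.

We recall the standard chart at a point $x$ with nested set $\mathcal N$. The \emph{children} of $N\in\mathcal N$ are the maximal subsets, singletons included, on which $x_N$ is constant. Choose one element in each child. Choose linear coordinates on the differences of the positions of these elements, one of which, $\ell_N$, does not vanish on $x_N$. Local coordinates at $x$ are then the ratios of the other coordinates to $\ell_N$, and the functions
$$t_N=\ell_N/\ell_{N^+}\qquad(N\neq S,\ N^+\text{ the parent of }N).$$
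The $t_N$ are the equations of the branches of the boundary. So the $\ell_N$ form a basis of $\M_x/\OO_x^\times$.

Each $\ell\in V_A^*$ which is non-zero on $x_A$ defines an element $[\ell]_A\in\M_x$. We have
\begin{equation}\label{relations}
[\ell]_A=(\ell/\ell')\,[\ell']_A,\qquad[\ell]_A=[\ell\circ\mathrm{pr}]_{A'}.
\end{equation}
In the first relation $\ell/\ell'$ is a unit. The second holds when $A\subset A'$ and $\ell\circ\mathrm{pr}$ is non-zero on $x_{A'}$. These relations express $[\ell]_A$ as a unit times $[\ell_N]_N$, where $N\in\mathcal N$ is the smallest member containing $A$. Hence they are a presentation of $\M_x$ over $\OO_x^\times$.

Define composition on points by \eqref{composition}. On $\M$, send $[\ell]_A$ to $[\ell|_{V_{\pi(A)}}]_{\pi(A)}$ if $|\pi(A)|\geqslant2$, and to the symbol $[\ell]_A$ of the $t$-th factor if $A\subset S_t$. The first relation is clearly preserved. For the second, note that if $|\pi(A')|\geqslant2$, then its hypothesis forces $|\pi(A)|\geqslant2$. So it goes to a relation of the same kind in a single factor. The operad axioms and $G$-equivariance hold on points and on symbols, since they hold for the linear maps $V_{\pi(A)}\to V_A$.

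Given $(x,\varphi)$, let $\xi_A$ be the ray of $x_A$ on which $\ell$ has argument $\varphi([\ell]_A)$. By the presentation, this is a bijection $X(S)^{\log}\to\FM_V(S)$ compatible with compositions. It is continuous, hence a homeomorphism.
\end{proof}

\begin{lem}\label{fixed}
Let $S$ be an $H$-set. There is a log variety $X(S)^H$ which represents the $H$-invariant morphisms to $X(S)$. Its interior and its Kato--Nakayama space are the fixed loci in those of $X(S)$.
\end{lem}

\begin{proof}
Assume $|S|\geqslant2$ and let $x$ be a point of the variety $X(S)$ fixed by $H$. By averaging, choose equations $z_i$ of the boundary branches at $x$ such that $H$ permutes the lines $\C z_i$. Complete them to coordinates $(z,y)$ with $H$ acting linearly on $y$. Choose a fibre coordinate $e$ on $P$ which is an eigenvector of $H$.

Call $x$ \emph{good} if $H$ fixes $e$ and the stabilizer of each line $\C z_i$ fixes $z_i$. If $(x,\varphi)$ is fixed, then $x$ is good, because $\varphi(\zeta m)=\zeta\varphi(m)$ for a root of unity $\zeta$.

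At a good point we may assume that $H$ permutes the $z_i$. The fixed locus is then given by $z_i=z_{hi}$ and by linear equations in $y$. It is smooth, it meets the boundary in a normal crossing divisor, and its points near $x$ are good. Conversely, a non-trivial character on $z_i$ makes $z_i$ vanish on the fixed locus. So the good points form the union $X'$ of those components of the fixed locus which are not contained in the boundary and over which $H$ acts trivially on $P$. We make $X'$ a log variety by restricting the boundary and $P$. Its interior is as claimed.

The group $\M_{X',x}$ is obtained from $\M_x$ by restricting units to $X'$ and identifying $z_i$ with $z_{hi}$. Hence $X'^{\log}=(X(S)^{\log})^H$.

Let $f:Y\to X(S)$ be invariant. Then $f^{\log}$ lands in the fixed locus. Since $Y^{\log}\to Y$ is onto and $Y$ is reduced, $f$ maps to $X'$. Moreover $f^\sharp z_i=f^\sharp z_{hi}$. So $f^\sharp$ factors uniquely through $\M_{X'}$.
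\end{proof}

\section{The antipodal action in odd dimension}\label{antipodal}
Here we prove (C). Let $G\subset\{\pm1\}$ and $V=V'\oplus\R$ with $V'=\C^d$. The log varieties $X(S)$ are now those attached to $V'$.

Let $B(S)$ be the space of families $b=(I_s)_{s\in S}$ of non-empty open subintervals of $(-1,1)$, which are allowed to overlap. It is a $G$-operad under affine substitution, and each $B(c)$ is convex in the endpoints. A subset $A\subset S$ is a \emph{clique} of $b$ if the $I_s$ ($s\in A$) have a common point.

For a reduced $G$-operad $Q$, let $Q^+(S)$ be the set of pairs $(b,(q_A))$. Here $A$ runs over the cliques of $b$, and the $q_A\in Q(A)$ are compatible with the forgetful maps. If $A$ is a clique of the composite of $b$ and $(b^t)_t$ along $\pi$, then $\pi(A)$ is a clique of $b$ and $A\cap S_t$ is a clique of $b^t$. The formula
\begin{equation}\label{plus}
q_A=q_{\pi(A)}\circ(q^t_{A\cap S_t})_{t\in\pi(A)}
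\end{equation}
makes $Q^+$ a $G$-operad over $B$.

Write $Q(c,b)$ for the fibre of $Q^+(c)$ over $b\in B(c)$. It depends only on the collection $\Gamma(b)$ of cliques. If $Q$ is topological, we view it as a subspace of the product of the $Q(A)$.

\begin{thm}\label{odd}
If $G\subset\{\pm1\}$ and $n=2d+1$, then $D_V$ is formal.
\end{thm}

\begin{proof}
For $d=0$ all the spaces $D_V(c)$ have contractible components, and $\HH^0\to\APL$ is a natural quasi-isomorphism. Let $d\geqslant1$. We first attach a functor $M_Q$ to each reduced topological $G$-operad $Q$.

Being a clique is an open condition. So for $b'$ near $b$ we have $\Gamma(b')\supset\Gamma(b)$, and there is a projection $Q(c,b')\to Q(c,b)$. These projections define a sheaf of cdga's on $B(c)$ with stalks $\APL(Q(c,b))$. It is pulled back from the finite poset of values of $\Gamma$. Let $M_Q(c)$ be its $R\Gamma$.

A morphism $f:c\to c_1$ of $\T$ gives maps $Q(c,b)\to Q(c_1,f(b))$. By \eqref{plus}, they commute with the projections for $b'$ close to $b$. Hence $M_Q$ is a functor on $\T^{\mathrm{op}}$.

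\emph{Step 1: the functor $\APL(D_V(-))$ is quasi-isomorphic to $M_{D_{V'}}$.}
Let $\Delta$ be the closed unit disk of $V'$. The operad $D_{V'}^+$ consists of families of disjoint cylinders $\Delta_s\times I_s$ in $\Delta\times(-1,1)$, and we topologize it as such. It contains $D_K$ for $K=\Delta\times[-1,1]$.

On fixed points, the centre map from $D_{V'}^+$ to configurations in the interior of $K$ has a section by small cylinders. One deforms onto this section by shrinking each cylinder to its intersection with the small one, and then enlarging it to the small one. So $D_K\to D_{V'}^+$ is a genuine equivalence. By Proposition \ref{comparison}, $D_{V'}^+$ is genuinely equivalent to $D_V$.

Let $\rho:D_{V'}^+(c)\to B(c)$ be the projection. Let $N$ be the set of $b'$ whose endpoints are within a small $\varepsilon$ of those of $b$. Forgetting the intervals gives a retraction $\rho^{-1}(N)\to D_{V'}(c,b)$. It is a deformation retraction: shrink each $I'_s$ to $I'_s\cap I_s$ and then enlarge it to $I_s$. No overlap outside $\Gamma(b')$ appears on the way.

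These retractions give a stalkwise quasi-isomorphism, natural in $c$, from the sheaf defining $M_{D_{V'}}(c)$ to the sheaf $\mathcal A_\rho$ of Appendix \ref{models}. Now apply \eqref{descent}.

\emph{Step 2: weights.}
By Lemma \ref{fibres} below, $\FM_{V'}(c,b)=X(c,b)^{\log}$ for a pure log variety $X(c,b)$, and $M_{D_{V'}}$ is quasi-isomorphic to $M_{\FM_{V'}}$. By Yoneda's lemma, all the maps between fibres used above come from morphisms of log varieties.

Apply the natural zigzag of Proposition \ref{purity} to the stalks. It connects $M_{\FM_{V'}}$ to the functor $M$ built in the same way from the stalks $\HH^*(X(c,b)^{\log})$. Giving $\HH^{k(2d-1)}$ weight $k$, we obtain a natural multiplicative decomposition $M=\bigoplus_kM_k$.

\emph{Step 3: purity.}
The algebras $\HH^*(D_V(c))=\HH^*(M(c))$ are now naturally graded by weight. Take first $c=(1,\{s,t\})$. The fibres are points or spheres of dimension $2d-1$, so only the weights $0$ and $1$ occur. The part of weight $0$ is the cohomology of the convex set $B(c)$. Hence the class of degree $n-1$ has weight $1$.

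By Lemma \ref{generation} and the K\"unneth formula, the pull-backs of this class generate every $\HH^*(D_V(c))$. They are taken along morphisms of $\T$, after adding to $c$ the factor $(1,\emptyset)$, which changes no cohomology. So $\HH^*(M_k)$ is concentrated in degree $k(n-1)$. Lemma \ref{truncation} with $\delta=n-1$ finishes the proof.
\end{proof}

\begin{lem}\label{fibres}
(1). The functor $Y\mapsto\mathrm{Hom}(Y,X(-))(c,b)$ is represented by a pure log variety $X(c,b)$, and $X(c,b)^{\log}=\FM_{V'}(c,b)$.

(2). The maps $D_{V'}(c,b)\leftarrow\tilde D_{V'}(c,b)\to\FM_{V'}(c,b)$ are weak equivalences.
\end{lem}

\begin{proof}
(1). We may assume $c=(H,S)$. If $H=1$, put $S_0=\emptyset$ and $S_+=S$. If $H=\{\pm1\}$, put
$$S_0=\{s\mid0\in I_s\},\qquad S_+=\{s\mid I_s\subset(0,1)\}.$$
In the latter case each clique lies in $S_0\cup S_+$ or in its mirror image, and these two sets meet in $S_0$. So in both cases an invariant compatible family is the same as a compatible family on the cliques of $S_0\cup S_+$ with $q_{S_0}$ invariant.

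Add the elements $v$ of $S_+$ to $S_0$ in the order of their left endpoints. Let $C$ be the set of earlier elements whose intervals meet $I_v$. These intervals all contain the points just to the right of the left endpoint of $I_v$. So $C\cup\{v\}$ is a clique, and it contains every new clique. Our functor is therefore obtained from $X(S_0)^H$ by successive fibre products
$$X_{\mathrm{new}}=X_{\mathrm{old}}\times_{X(C)}X(C\cup\{v\}).$$
We show inductively that these exist, and that both the interior and the Kato--Nakayama space commute with them. In particular, the interior of $X_{\mathrm{old}}$ maps to that of $X(C)$.

For $|C|\leqslant1$ the fibre product is a product. Let $|C|\geqslant2$. Replacing the bundle $P$ on $X(C\cup\{v\})$ by the pull-back of the one on $X(C)$ changes neither $\M$ nor the interior. Use the charts in the proof of Lemma \ref{operad}, avoiding $v$ in all choices where possible. Let $N$ be the smallest member of the nested set containing $v$.

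Suppose that $N$ has exactly two children $\{v\}$ and $N'$, that $|N'|\geqslant2$, and that $N\neq C\cup\{v\}$. Then the map to $X(C)$ omits some non-boundary coordinates and replaces $t_N,t_{N'}$ by their product. In all other cases it only omits coordinates.

So, up to a smooth factor, the fibre product of varieties is locally one of
$$X_{\mathrm{old}},\qquad X_{\mathrm{old}}\times\C,\qquad\{t_Nt_{N'}=m\}\subset X_{\mathrm{old}}\times\C^2.$$
In the second model the new coordinate is a boundary coordinate. In the third, $m$ is invertible off the boundary, hence a unit times a monomial. All three models are toroidal. Give the fibre product the torus bundle pulled back from $X_{\mathrm{old}}$. In each model the stalk of $\M$ is the pushout of the three given stalks, with the units extended. This gives the universal property and the assertion on Kato--Nakayama spaces.

For $C\neq\emptyset$, the new interior is a bundle over the old one, with fibre $V'$ minus $|C|$ points. The reduced cohomology of this fibre is spanned by classes pulled back along the algebraic maps $x_v-x_s$ ($s\in C$) to $V'\setminus0$. Purity follows from the Leray--Hirsch theorem.

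(2). Let $Z$ be the space of equivariant maps $x:S\to V'$ with $x_s\neq x_t$ whenever $s\neq t$ and $I_s\cap I_t\neq\emptyset$. By the construction in (1), $Z$ is the product of the interior of $X(c,b)$ with one copy of $V'$ for each step with $C=\emptyset$. So $Z$ is a bundle with contractible fibres over the interior of the manifold with boundary $\FM_{V'}(c,b)$.

The centre map $D_{V'}(c,b)\to Z$ is a homotopy equivalence. The space $\tilde D_{V'}(c,b)$ is the open subset of $D_{V'}(c,b)\times\FM_{V'}(c,b)$ defined by the cone conditions for the pairs with $I_s\cap I_t\neq\emptyset$. The linear retraction in the proof of Proposition \ref{comparison} preserves each of these conditions separately, and gives the claim.
\end{proof}

Our quasi-isomorphisms use the Hodge filtration and are defined over $\C$. We have not treated descent of the base field.

\begin{q}
Does Theorem \ref{main} hold with rational coefficients?
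\end{q}

\appendix
\section{Natural models}\label{models}
This appendix records the two standard tools used in \S\ref{log} and \S\ref{antipodal}.

\subsection{Sheaves of algebras}
Let $\mathcal A$ be a non-negatively graded complex of sheaves on a space $Y$. We write $R\Gamma(Y,\mathcal A)$ for the Thom--Whitney totalization of the sections of its Godement resolution (\cite{N}). It computes hypercohomology and is lax symmetric monoidal. It is functorial for a continuous map $f:Y\to Y'$ together with a map $f^{-1}\mathcal A'\to\mathcal A$.

For a continuous map $\rho:Z\to Y$, let $\mathcal A_\rho$ be the sheaf associated with $N\mapsto\APL(\rho^{-1}(N))$. Singular cochains satisfy descent for open hypercovers (\cite{DI}). So the natural map
\begin{equation}\label{descent}
\APL(Z)\to R\Gamma(Y,\mathcal A_\rho)
\end{equation}
is a quasi-isomorphism. If $Y$ is locally contractible, we obtain natural quasi-isomorphisms of cdga's
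\begin{equation}\label{sullivan}
\APL(Y)\to R\Gamma(Y,\mathcal A_{\mathrm{id}})\leftarrow R\Gamma(Y,\C).
\end{equation}

\subsection{Truncation}
\begin{lem}\label{truncation}
Let $\bigoplus_{k\geqslant0}M_k\to M$ be a natural transformation of functors to cdga's, where the $M_k$ are subcomplexes, $1\in M_0$ and $M_kM_l\subset M_{k+l}$. Let $\delta\geqslant1$. Suppose that $\HH^j(M_k)=0$ for $j<k\delta$ and that $\bigoplus_k\HH^{k\delta}(M_k)\to\HH^*(M)$ is bijective. Then $M$ is formal.
\end{lem}

\begin{proof}
Let $L_k\subset M_k$ be spanned by the elements of degree less than $k\delta$ and the cocycles of degree $k\delta$. Then $L=\bigoplus_kL_k$ is a natural sub-cdga, with cohomology $\bigoplus_k\HH^{k\delta}(M_k)$. So $L\to M$ is a quasi-isomorphism.

Send each cocycle of degree $k\delta$ in $L_k$ to its class, and the lower degrees of $L_k$ to zero. This is a natural morphism of cdga's $L\to\HH^*(M)$, and it is also a quasi-isomorphism.
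\end{proof}

\end{document}
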